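# Queues, Stacks, and the Kneading Map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moore and Lakdawala showed that the symbolic dynamics at the period-doubling transition can be recognized in real time with one queue or two stacks, but not with one stack. We extend this comparison to all one-humped maps. If the language of the map is not regular, a deterministic real-time automaton with one queue can recognize it only if the kneading map tends to infinity, and a one-way nondeterministic stack automaton only if it does not. In particular, we prove their conjecture that stack automata fail at the period-doubling transition. We also show that two stacks, and even one oblivious tape, suffice in real time for every piecewise monotone map whose kneading data come from growing substitutions. This answers their question about the Fibonacci sequence and other renormalizations.

## 1 Introduction

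When no finite automaton recognizes the symbolic dynamics of a system, we can ask what storage would be needed. A queue offers its oldest contents first, so what we write on a long queue is of no use for a long time. A stack offers its newest contents first, and can start afresh at any moment. We might expect queues to suit systems that forget their past gradually, and stacks to suit those that forget it suddenly.

Moore and Lakdawala [12] compared the two at the period-doubling transition. They recognized its language in real time with one queue, and with two stacks, and proved that it is not context-free. They conjectured that it is also beyond *stack automata*, which can read the inside of their stack. Since their two-stack machine depends on palindromes, they asked whether it has analogues for other renormalizations, such as that of the Fibonacci sequence.

In this paper we settle both questions, and show that the contrast between queues and stacks runs through the whole family of one-humped maps. The dividing line is a classical condition on the *kneading map* $Q$. For a non-regular language,

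$$\text{one queue, deterministic, in real time}\ \Longrightarrow\ Q(k)\to\infty,$$

$$\text{one-way nondeterministic stack automaton}\ \Longrightarrow\ Q(k)\not\to\infty.$$

So if both kinds of machine recognize the language of a one-humped map, then a finite automaton does. The second implication excludes stack automata for every infinitely renormalizable map and for the Fibonacci map. It rests on a pumping theorem for arbitrary stack languages, proved in the Appendix.

Two stacks, on the other hand, work on both sides of the line, and need no palindromes. They handle every growing substitution, for maps with any number of humps, and can be replaced by a single tape whose head moves independently of the input.

## 2 Maps and their towers

Let $f:[0,1]\to[0,1]$ be *piecewise monotone*. That is, finitely many points cut the interval into open *laps* $I_a$, on each of which $f$ is continuous and strictly monotone. The *itinerary* of $x$ lists the laps containing $x,f(x),f^2(x),\dots$. Fix an open interval $J$ of initial points, and let $L_f$ be the language of their finite itineraries. If we put

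$$J_\epsilon=J,\qquad J_{wa}=f(J_w\cap I_a),$$

then $w\in L_f$ exactly when the open interval $J_w$ is non-empty. The *follower set* $\{z: wz\in L_f\}$ consists of the finite itineraries of points in $J_w$.

Each end of an open interval has an infinite itinerary, obtained as a limit from inside. Call the end itineraries of $J$ and of the $f(I_a)$ the *boundary sequences*. The following observation underlies Hofbauer's tower construction [9].

**Lemma 1.** *Let $w\in L_f$. The first symbols of the two end itineraries of $J_w$ determine whether $wa\in L_f$. If so, each end itinerary of $J_{wa}$ is either an old one with its first symbol removed or a boundary sequence, and the choice depends only on $a$ and those two symbols. Conversely, the follower set of $w$ determines both end itineraries.*

*Proof.* The interval $J_w$ meets the laps in which its ends lie, and those between. Each end of $J_w\cap I_a$ is the corresponding end of $J_w$ if that end's itinerary starts with $a$, and an end of $I_a$ otherwise. Now apply $f$.

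For the converse, the points with a given itinerary of length $n$ form an interval. The leftmost and rightmost such intervals meeting $J_w$ give the first $n$ symbols of its end itineraries. □

A *one-humped map* is continuous, has $f(0)=f(1)=0$, increases on $I_0=(0,c)$, and decreases on $I_1=(c,1)$. As in [12], we start observing after one iteration, so $J=(0,f(c))$. Every subword of a word in $L_f$ is then in $L_f$; subwords are always contiguous. The boundary sequences are $0^\infty$ and the *kneading sequence* $K=K_1K_2\cdots$, the itinerary of the end $f(c)$.

If $K$ is eventually periodic, Lemma 1 gives a finite automaton for $L_f$. Suppose from now on that it is not. The *cutting times* are $S_0=1$ and

$$S_k=\min\{n>S_{k-1}: K_n\ne K_{n-S_{k-1}}\}.$$

It is standard [2, 9] that the difference of consecutive cutting times is an earlier cutting time. This defines the kneading map:

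$$S_k-S_{k-1}=S_{Q(k)},\qquad Q(k)<k.$$

Write $K^{(n)}$ for $K$ with its first $n$ symbols removed. After reading $K_1\cdots K_n$, the end itineraries are $K^{(n)}$ and $K^{(n-S)}$, where $S$ is the largest cutting time with $S\le n$. By Lemma 1, $L_f$ consists of the labels of paths from $0$ in the following graph, the *tower*. Its vertices are $0,1,2,\dots$, and it has

- a loop at $0$, labelled $0$;
- a *climbing edge* $n\to n+1$, labelled $K_{n+1}$, for each $n\geq0$;
- a *back edge* $S_k-1\to S_{Q(k)}$, labelled $1-K_{S_k}$, for each $k\ge1$.

Since the $K^{(n)}$ are distinct from each other and from $0^\infty$, different vertices have different follower sets.

At the period-doubling transition, $K=1011\,1010\cdots$ is the fixed point of $0\to11$, $1\to10$. Here $S_k=2^k$ and $Q(k)=k-1$. If $w_k$ is the prefix of length $2^k$, then $L_f$ is the prefix closure of the language

$$L_\infty=0^*w_0^*w_1^*w_2^*\cdots$$

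of [12]. More generally, $Q(k)\to\infty$ for all infinitely renormalizable maps [2]. The same holds for the Fibonacci map [11], where $Q(k)=\max(k-2,0)$.

## 3 Automata for one-humped maps

### 3.1 When a queue fails

A *real-time one-queue automaton* is a deterministic machine with finitely many states and one queue. For each input symbol, it looks at the first $d$ symbols of the queue (or the whole queue, if shorter), removes some of them from the front, appends a word, and changes state. Here $d$ is a constant. Acceptance depends on the state and the visible symbols. This includes the machines of [12], even if they are allowed several steps per input symbol.

A familiar idea in lower bounds for queues is that a long queue behaves for a while like a read-only tape; see Li, Longpré and Vitányi [20]. We combine this with the fact that a large fall in the tower forces the machine to start its climb again.

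**Theorem 2.** *If $K$ is not eventually periodic and a real-time one-queue automaton recognizes $L_f$, then $Q(k)\to\infty$.*

*Proof.* Suppose not. Then infinitely many back edges end at some vertex $h$. Let the machine have $s$ states.

Words leading to different vertices must leave the machine in different configurations. In particular, the length of the queue tends to infinity as the machine reads $K$. Taking a back edge shortens the queue by at most $d$, so there are words leading to $h$ that leave arbitrarily long queues. Choose a sequence of these words after which the state is the same and the queues converge to an infinite word $\omega$.

Start the machine in that state with $\omega$ on its queue. Appended symbols never reach the front, so a configuration is now just a state and a position in $\omega$. On any fixed input, the machine behaves as it does after all sufficiently late words of our sequence. It therefore accepts exactly the labels of paths from $h$.

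Once again, paths to different vertices must lead to different configurations. So the position must advance at least once in every $s$ climbing steps. A climb of $t$ steps thus advances it by at least $\lfloor t/s\rfloor$ and at most $dt$.

Fix a cycle from $h$ to $h$ that starts with at least $s$ climbing steps, and let $\ell$ be its label. If $p_m$ is the position after reading $\ell^m$, then

$$1\le p_{m+1}-p_m\le d|\ell|.$$

Take an integer $C>sd^2|\ell|$, and let $M=C^{sd}$. For $1\le j\le M$, read $\ell^{M-j}$, and then climb until the position first reaches or passes $p_M$. The number $t_j$ of climbing steps satisfies

$$j/d\le t_j\le sd|\ell|\,j.$$

Hence $j=1,C,\dots,C^{sd}$ lead to $sd+1$ different vertices $h+t_j$. But each climb stops at one of the positions $p_M,\dots,p_M+d-1$, where there are only $sd$ configurations. This is a contradiction. □

### 3.2 When a stack fails, even if we can look inside

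A *one-way nondeterministic stack automaton*, or 1NSA [7], is a push-down automaton whose head may also travel through the stack without changing it. We place no bound on its running time.

Crutchfield and Young [5] showed that languages associated with the period-doubling attractor are not context-free, and Moore and Lakdawala did so for $L_\infty$. Xie [18] and Wang, Yang and Xie [17] proved non-context-freeness for wider classes of maps. For 1NSAs, Lakdawala [10] excluded the set $\{w_k\}$ using Ogden's intercalation theorem [14], and Smith [16] characterized the infinite words with an infinite set of prefixes accepted by a 1NSA.

These last two results leave out the transients, which give $L_f$ many words that can be pumped. We need to control both the period of the pumping and what comes just before it. Theorem 11, in the Appendix, provides this:

> If a 1NSA accepts $L$, and $F\subseteq L$ is infinite, there are words $v$ and $u\ne\epsilon$ with the following property. For every $N$, some word of $L$ contains $yvu^N$, where $y$ is a subword of length $N$ of a word in $F$.

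The point is that $u$ and $v$ do not depend on $N$. When $Q(k)\to\infty$, the dynamics does not permit such an abrupt change to periodic behavior.

**Lemma 3.** *Suppose $Q(k)\to\infty$. For all words $v$ and $u\neq\epsilon$, there is an $N$ such that $yvu^N\notin L_f$ for every subword $y$ of $K$ of length $N$.*

*Proof.* We first recall why $K$ is uniformly recurrent (see [3]). Let $A_k=K_1\cdots K_{S_k}$, and let $B_k$ be $A_k$ with its last symbol complemented. Call these the *blocks* of index $k$. The definition of the cutting times gives

$$A_k=A_{k-1}B_{Q(k)},\qquad B_k=A_{k-1}A_{Q(k)}.$$

Given $m$, choose $M\ge m$ so that $Q(k)\ge m$ for all $k>M$. Repeatedly expanding blocks of index greater than $M$ shows that

$$\text{each }A_k\text{ with }k\ge m\text{ is a product of blocks with indices in }[m,M].\tag{1}$$

All these blocks start with $K_1\cdots K_{S_m-1}$. So every prefix of $K$ recurs with bounded gaps. If $K$ contained all powers of $u$, all its prefixes would then have period $|u|$, which is impossible. Fix $e$ such that $K$ does not contain $u^e$, and put $z=vu^{2e+1}$.

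Next we show that $z$ cannot be read high in the tower. Each vertex has finitely many incoming edges, so a path of bounded length that starts high enough stays above any prescribed height. After landing at $S_j$, a path must climb at least $S_{Q(j+1)}-1$ steps before taking another back edge, and this tends to infinity with $j$.

Thus there is an $h\geq1$ such that a path of length $|z|$ starting at height $h$ or more avoids $0$ and takes at most one back edge. Its label is a subword of $K$, or two such subwords separated by one symbol. If that label were $z$, one of these subwords would contain $u^e$. So $z$ cannot be read from height $h$ or more.

Finally, choose $h'$ so that paths of length at most $h$ starting at height $h'$ or more end at height $h$ or more. Take $m$ with $S_m>h'$, take $M$ as in (1), and let $N=\max(2S_M,2e+1)$. A subword $y$ of $K$ of length $N$ ends in $XP$, where $X$ is a whole block of index at least $m$, and $P$ is a proper, possibly empty, prefix of a block. In particular, $P$ is a prefix of $K$.

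If $|P|\ge h$, then $P$ leads from $0$ to height at least $h$. Otherwise, the path labelled $XP$ climbs to $|X|-1\ge h'$ and takes at most $h$ further steps, so it too ends at height at least $h$. Either way, $y$ has a suffix that cannot be followed by $z$. Since $L_f$ is closed under subwords, $yvu^N\notin L_f$. □

**Theorem 4.** *If $Q(k)\to\infty$, no 1NSA accepts a subset of $L_f$ containing infinitely many subwords of $K$. In particular, no 1NSA accepts $L_f$.*

*Proof.* Apply Theorem 11, with $F$ the set of accepted subwords of $K$. The resulting words $yvu^N$ lie in $L_f$, contradicting Lemma 3. □

Since $L_\infty$ contains every $w_k$, neither it nor its prefix closure is accepted by a 1NSA. This is the conjecture at the end of [12]. The theorem does not extend to nested stack automata, since both languages are indexed [12].

### 3.3 Never both

**Corollary 5.** *For any one-humped map, the following are equivalent: $L_f$ is recognized both by a real-time one-queue automaton and by a 1NSA; $K$ is eventually periodic; $L_f$ is regular.*

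*Proof.* The first implies the second by Theorems 2 and 4. The second implies the third by Lemma 1. Both machines can simulate a finite automaton, so the third implies the first. □

Each machine does recognize some non-regular $L_f$. For the queue, period doubling is an example [12]. For the stack, consider sequences $100x$, where $x$ starts with $1$, contains no $00$, and is not eventually periodic. Every proper shift starts with $0$, $11$ or $101$, and so is smaller than $100x$ in the parity-lexicographic order of kneading theory. Such a sequence is therefore the kneading sequence of a logistic map [19]. Since $100$ never recurs, $S_{Q(k)}\le3$ for all $k$. Now take

$$K=100\;10\;110\;1110\;11110\cdots.$$

A deterministic stack automaton can generate $K$. With $n$ cells on its stack, it produces $1^n0$ by walking to the bottom, then returns to the top and pushes another cell. To follow the tower, it also remembers the distance from the last cutting time, which is at most $2$. At a back edge, it empties the stack and regenerates at most three symbols of $K$. So a stack automaton recognizes this $L_f$, while one queue in real time cannot.

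## 4 Two stacks, or even one tape

A substitution $\sigma$ is *growing* if $|\sigma^n(b)|\to\infty$ for every symbol $b$. Call a sequence *substitutive* if it has the form $w\,\tau(\sigma^\infty(a))$, where $w$ is a finite word, $\sigma$ is growing, $\sigma(a)$ starts with $a$, and $\tau$ replaces symbols with non-empty words. This includes all automatic sequences and all fixed points of primitive substitutions.

Cobham [4] observed that fixed points of substitutions can be generated in real time by tag machines, which read what they wrote earlier, as a queue does. We need a device that can also start over. A *reader* for a sequence displays one symbol of it, and in each step can wait, advance by one symbol, or rewind to the beginning. We will fit any finite number of readers on one tape.

### 4.1 A chain of buffers

The finite control can take care of $w$ and $\tau$, so consider $\sigma^\infty(a)$. Replacing $\sigma$ by a power, assume that every $\sigma(b)$ has length at least $8$, and write $\sigma(a)=ag$.

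At each *level* $i=0,1,2,\dots$ we keep a buffer $b_i$, in such a way that the unread part of the sequence is

$$b_0\,\sigma(b_1)\,\sigma^2(b_2)\cdots.\tag{2}$$

Initially $b_0=ag$, and $b_i=g$ for $i\ge1$. The reader displays the first symbol of $b_0$, and advances by removing it.

From time to time, levels $i$ and $i+1$ *meet*. If $|b_i|\le4$ at a meeting, we *refill* $b_i$ by removing the first symbol of $b_{i+1}$ and appending its image under $\sigma$ to $b_i$. This preserves (2), and the buffers have uniformly bounded length.

**Lemma 6.** *Suppose that, for each $i$, levels $i$ and $i+1$ meet at least once in every $3^{i+1}$ consecutive steps. Then no buffer becomes empty.*

*Proof.* Consider the history up to the first moment at which a buffer becomes empty. We claim that removals from $b_i$ are at least $3^i$ steps apart. This is clear for $i=0$. Between two refills, the length of $b_i$ falls from at least $8$ to at most $4$. So at least four removals from $b_i$ lie between two removals from $b_{i+1}$. They span at least $3\cdot3^i$ steps, which proves the claim by induction.

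Now $|b_i|\ge5$ initially and after each meeting with level $i+1$. By the claim, at most four symbols are removed before the next such meeting. So $b_i$ cannot become empty. □

To rewind, we set $b_0=ag$ and put a flag on level $0$. Whenever a flagged level $i$ meets level $i+1$, we first set $b_{i+1}=g$ and move the flag to level $i+1$, and then proceed as usual.

To see that this works, regard every buffer above the lowest flag as containing $g$, whatever it really holds. With this convention, a rewind restores the initial contents at once. Meetings between two levels above that flag change nothing, as they should, since $|g|\geq5$. All other meetings act exactly as before. Thus Lemma 6 applies afresh after each rewind. A refill from an empty buffer can only be attempted above the lowest flag, and we skip it.

### 4.2 A schedule that generates itself

Keep level $0$ in the finite control and each other level in one tape cell, with a blank cell standing for the initial contents. The head cannot leave the low levels behind for long, so it must carry them along. We use the recursive shuffling with which Seiferas and Vitányi [15] simulate counters on one tape, and write it as a substitution.

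Picture the head between two cells, initially with levels $1,2,3,\dots$ to its right. An *instruction* is a pair $(o,X)$, executed in one step as follows.

- If $o=\mathtt{swap}$, exchange the two cells just left of the head. If $o=\mathtt{meet}$, let them meet, treating the left one as the lower level, and then exchange them. If $o=\mathtt{none}$, do neither.
- Then move right if $X$ is $U$ or $V$, and left if $X=\overline V$. If $X=U$, the cell just crossed meets level $0$.

The *schedule* is the fixed point, starting with $(\mathtt{none},U)$, of the substitution

$$\theta:\quad\begin{aligned}
(o,U)&\to(o,U)\,(\mathtt{none},V)\,(\mathtt{meet},\overline V)\\
(o,V)&\to(o,U)\,(\mathtt{none},V)\,(\mathtt{swap},\overline V)\\
(o,\overline V)&\to(o,U)\,(\mathtt{swap},\overline V)\,(\mathtt{none},\overline V).
\end{aligned}$$

**Lemma 7.** *Under this schedule, only consecutive levels meet, in the correct order, and the hypothesis of Lemma 6 holds. The first $t$ steps use $O(\log t)$ cells.*

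*Proof.* Let $X_n=\theta^n(\mathtt{none},X)$. As sequences of operations,

$$\begin{aligned}
U_n&=U_{n-1}\,V_{n-1}\,\mathtt{meet}\;\overline V_{n-1},\\
V_n&=U_{n-1}\,V_{n-1}\,\mathtt{swap}\;\overline V_{n-1},\\
\overline V_n&=U_{n-1}\,\mathtt{swap}\;\overline V_{n-1}\,\overline V_{n-1}.
\end{aligned}$$

Write $|$ for the head and $[n]$ for levels $1,\dots,n$ in order. We claim that $U_n$ and $V_n$ change $|\,[n]\,x$ to $x\,|\,[n]$, that $\overline V_n$ does the reverse, and that no other cells are touched. This is clear for $n=0$. The induction step for $U_n$ and $V_n$ is

$$|\,[n]\,x\ \to\ n\,|\,[n-1]\,x\ \to\ n\,x\,|\,[n-1]\ \to\ x\,n\,|\,[n-1]\ \to\ x\,|\,[n].$$

For $\overline V_n$, we pass through the same five arrangements backwards.

The first $3^n$ instructions form $U_n$, which gives the bound on space. Both there and in the recursion, $U_n$ is only ever applied with $x=n+1$. So for $n\ge1$ its displayed $\mathtt{meet}$ involves levels $n$ and $n+1$, in that order, while $U_0$ makes levels $0$ and $1$ meet.

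Finally, the schedule is a product of blocks $\theta^{i+1}(o,X)$ of length $3^{i+1}$. After the operation $o$, each begins with $U_i$. So levels $i$ and $i+1$ meet at the same offset in every block. □

It remains to tell the machine which instruction comes next. The schedule is itself substitutive, so we give it a reader of its own on a separate track, using $\theta^2$. In each step, the machine takes one instruction from this reader and executes it on all tracks.

This is not circular. If the first $t$ instructions have been executed correctly, the history so far is one to which Lemmas 6 and 7 apply. So the schedule's own buffer $b_0$ is non-empty, and by (2) it displays instruction $t+1$. By induction, the machine follows the schedule forever.

### 4.3 Recognizing the dynamics

A machine is *oblivious* if the motion of its head does not depend on the input symbols.

**Theorem 8.** *Let $f$ be a piecewise monotone map whose boundary sequences are substitutive. Then $L_f$ is recognized in real time by a deterministic oblivious machine with one work tape and one head on it, using $O(\log n)$ cells on inputs of length $n$. In particular, two stacks suffice in real time. The same holds for the set of prefixes of any substitutive sequence.*

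*Proof.* For each boundary sequence, put two readers on separate tracks, all served by the same schedule. After the input $w$, two of these readers display the first symbols of the end itineraries of $J_w$, and the finite control remembers which two. By Lemma 1, these symbols tell us whether the next input symbol is allowed. If it is, we update each end by advancing its reader, or by rewinding a reader that the other end will not be using. Otherwise we reject from then on. For the prefixes of a sequence, we simply compare the input with one reader.

Each input symbol costs a bounded number of tape moves, dictated by the schedule. Grouping cells as in the standard speed-up construction [8] reduces this to one. Two stacks can hold the parts of the tape to the left and right of the head. □

This covers every period-multiplying cascade, since its kneading sequence is fixed by a substitution of constant length [6]. It covers the Fibonacci map, for which the recursion for $A_k$ and $B_k$ gives $K=\tau(\sigma^\infty(a))$ with

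$$\sigma:(a,b,c,d)\mapsto(ad,ac,a,b),\qquad\tau:(a,b,c,d)\mapsto(10,11,1,0).$$

It also answers the question in [12] about the Fibonacci sequence $\phi=abaab\cdots$, the fixed point of $a\to ab$, $b\to a$. Its prefixes are covered directly. So is the full symbolic dynamics of the corresponding rotation by $(3-\sqrt5)/2$, a map with two laps whose boundary sequences are $\phi$, $a\phi$ and $b\phi$.

Finally, let $K$ be $100$ followed by the period-doubling sequence. This is substitutive, and its kneading map is bounded by section 3.3. Here two stacks suffice in real time, but one queue does not.

## 5 Conclusion

Among one-humped maps with infinite memory, queue-like and stack-like behavior exclude each other. A real-time queue requires that each height in the tower be reached by only finitely many back edges. A stack automaton requires that some height be reached by infinitely many. Period doubling lies on the first side, and its two-stack machine is an instance of a general fact about substitutions.

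These conditions are necessary rather than sufficient, since each side contains uncountably many languages. Which substitutive kneading sequences with $Q(k)\to\infty$ can be handled with one queue? Does Theorem 2 hold for several queues? Our proof relies on the machine's position being a single number, and we do not know the answer.

## A Appendix: pumping a stack automaton

Here we prove the theorem used in section 3.2. We summarize pieces of the stack by finite tables, following Shepherdson [21], and repeat pieces whose tables are idempotent, as is done for two-way transducers [1].

We use the following normal form. If the stack has $h$ cells, the head rests at one of the *sites* $0,\dots,h$ between or at the ends of them. Each move may change the state, and does at most one of the following:

- reads an input symbol, without moving the head or consulting the stack;
- crosses an adjacent cell, provided it contains a specified symbol;
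- pushes or pops a specified symbol, provided the head is at the top, leaving the head at the new top.

The stack is empty at the start and on acceptance. Any 1NSA can be put in this form. It inspects a cell by crossing it and returning, checks that it is at the top by pushing and popping a dummy symbol, guesses where the input ends, and erases its stack before accepting.

A *walk* is a stretch of computation with no pushes or pops. A *passage* through a non-empty segment $z$ of the stack is a walk that stays within $z$, and starts and finishes at end sites of $z$, possibly the same one. Its *type* consists of these two ends and the states there. It is *silent* if it reads nothing.

A passage through $zz'$ splits into passages through $z$ and $z'$. So the set of passage types of $zz'$ is determined by those of $z$ and $z'$, and likewise for silent passages.

Now fix an accepting computation and a moment in it. For a site below the top, consider the cell just above it. The site's *push state* is the state just before this cell was pushed, and its *pop state* is the state just after this cell is popped.

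**Lemma 9.** *Suppose the stack is $wzw'$, with all three parts non-empty. Suppose that $w$ and $wz$ have the same passage types, and that both ends of $z$ have push state $p$ and pop state $p'$. Then for $n\geq1$, any stretch of computation from state $p$ to state $p'$ that starts and ends at the top of the stack $wz^n$ is part of an accepting computation.*

*Proof.* Write the given computation as $\alpha\beta\gamma\delta\mu$, cutting just before the first cells of $z$ and $w'$ are pushed, and just after they are popped. Then $\beta$ goes from $p$ to $p$ and changes the stack from $w$ to $wz$. Similarly, $\delta$ goes from $p'$ to $p'$ and changes it back. Both use $w$ only by making passages through it.

Every $wz^i$ has the same passage types as $w$. By replacing these passages, we can run $\beta$ or $\delta$ on top of $wz^i$, possibly reading different input. Now run $\alpha$, then $n$ versions of $\beta$, the given stretch, $n$ versions of $\delta$, and $\mu$. □

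The next lemma finds a run of reads advancing into a region where nothing has yet been read.

**Lemma 10.** *Suppose $4^\rho$ points on a line are assigned distinct times. Then there is a strictly monotone sequence $x_1,\dots,x_\rho$ of them such that each $x_i$ is the earliest of all the points between $x_i$ and $x_\rho$ inclusive.*

*Proof.* Select the earliest point, and keep only the points on the more populous side of it. From at least $2^k$ points, with $k\geq1$, this keeps at least $2^{k-1}$. So we can do this $2\rho$ times. At least $\rho$ of the selections keep the same side, left or right, and $\rho$ of these form the required sequence. □

**Theorem 11.** *Let a 1NSA accept $L$, and let $F\subseteq L$ be infinite. Then there are words $v$ and $u\ne\epsilon$ such that, for every $N$, some word of $L$ contains $yvu^N$, where $y$ is a subword of length $N$ of a word in $F$.*

*Proof.* Suppose not. A pair $v,u$ that fails for some $N$ fails for all larger $N$. So for every $m$ there is an $N(m)\ge m$ with the following property:

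> $(*)$ No word of $L$ contains $yvu^{N(m)}$, where $|v|\le m$, $1\le|u|\le m$, and $y$ is a subword of length $N(m)$ of a word in $F$.

Choose a shortest accepting computation for each word in $F$. There are two cases.

**Case I: the walks in these computations read at most $D$ symbols each, for some $D$.**

Let $L'$ consist of all words that have an accepting computation obeying this bound, so that $F\subseteq L'\subseteq L$. Then $L'$ is context-free. Indeed, a push-down automaton can store with each cell the finite table of triples $(p,x,q)$, with $|x|\le D$, such that a walk in the stack ending at that cell goes from top to top, from state $p$ to state $q$, reading $x$. Each table is determined by the cell's symbol and the table below it. The automaton then simulates each maximal walk by consulting the top table.

Ogden's Lemma [13] gives a constant $k$ such that any word of $L'$ with at least $k$ distinguished positions can be written $\alpha\beta\gamma\delta\mu$, where

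- $\gamma$ contains a distinguished position, and so do both $\alpha$ and $\beta$, or both $\delta$ and $\mu$;
- $\beta\gamma\delta$ contains at most $k$ distinguished positions;
- $\alpha\beta^n\gamma\delta^n\mu\in L'$ for all $n\geq0$.

Let $N_1=N(k)$ and $N_2=N(N_1)$. Take a word of $F$ longer than $N_1+N_2+k$, and distinguish all but its first $N_1+N_2$ positions. Then $|\alpha\beta\gamma|>N_1+N_2$. All of $\delta$ is distinguished, so $|\delta|\le k$.

Suppose $\beta\ne\epsilon$ and $|\beta\gamma|\le N_1$. Then $|\alpha|>N_2$, and pumping gives a word starting with $\alpha\beta^{N_2}$. This contradicts $(*)$ for $m=N_1$. In particular, $\alpha$ and $\beta$ cannot both contain distinguished positions, since then $|\beta\gamma|\le k\leq N_1$.

So $\delta\ne\epsilon$, and either $\beta=\epsilon$ or $|\beta\gamma|>N_1$. Then $\alpha\beta^{N_1}\gamma$ ends with the same $N_1$ symbols as $\alpha\beta\gamma$. It is followed in the pumped word by $\delta^{N_1}$, contradicting $(*)$ for $m=k$.

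**Case II: the walks read unboundedly many symbols.**

Let the machine have $s$ states, and put $r=2s+4$. We will color pairs of sites, each color consisting of three sets of passage types and three states. The number of colors depends only on $s$. By Ramsey's theorem, there is a $\rho$ such that any $\rho$ sites include $r$ whose pairs all have the same color. Define, in this order,

$$R=4^\rho,\qquad m=3sR+1,\qquad N_1=N(m),\qquad T=s(N_1+1)R.$$

Take a walk that reads at least $N(T)+T$ symbols. Let $\pi$ be the part of it from just before its $T$th last read to just after its last read.

No pair of site and state occurs twice in $\pi$. A silent loop could be deleted from our shortest computation. Any other loop would read between $1$ and $T$ symbols, after at least $N(T)$ symbols of a word in $F$, and iterating it would violate $(*)$. So $\pi$ is at each site at most $s$ times.

*Choosing a segment.* Mark the sites at which $\pi$ reads. There are at least $(N_1+1)R$ of them. Hence some $R$ consecutive marked sites include none of the sites of the first $N_1$ reads of $\pi$. Assign to each of these $R$ sites the time just before $\pi$ first reads there, and apply Lemma 10.

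Color each pair of the resulting $\rho$ sites with the following data. For the segment between them, record the types of all passages, of silent passages, and of passages that read only at marked sites. For the lower of the two sites, record its push state, its pop state, and the state at its assigned time.

We obtain a monotone sequence $x_1,\dots,x_r$, with times $t_1<\dots<t_r$, whose pairs all have the same color. Moreover,

$$\text{before time }t_i,\ \pi\text{ reads nothing at any site between }x_i\text{ and }x_r\text{ inclusive}.\tag{3}$$

Consider the $2s+1$ pieces of $\pi$ from $t_j$ to $t_{j+1}$, for $2\le j\le r-2$. Since $\pi$ is at $x_1$ or $x_r$ at most $2s$ times in total, one of these pieces, $\pi_j$, stays strictly between them.

Let $z$ be the segment between $x_j$ and $x_{j+1}$. Write the segment between $x_1$ and $x_r$, from bottom to top, as $z_-zz_+$, and the whole stack as $wzw'$. The segments $z_-$, $z$, $z_+$ and $z_-z$ have the same three sets of types. Since $w$ ends in $z_-$, the words $w$ and $wz$ have the same passage types. Also, $zz$ has the same types of passages and of silent passages as $z_-z$, and hence as $z$. The same therefore holds for every $z^n$.

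Neither end of $z$ is the highest of our $r$ sites. So both ends have the same push state and the same pop state, and Lemma 9 applies. For the same reason, $\pi_j$ starts and ends in the same state $q$.

*Producing a power.* Suppose $x_j<x_{j+1}$; the other case is the mirror image of this step. The walk $\pi_j$ starts with a read, stays in $z_-zz_+$, and goes from the bottom of $z$ to its top. Cut it at its visits to the ends of $z$. Each resulting passage through $z_-$ or $z_+$ can be replaced by one of the same type through a copy of $z$ that reads only at copies of marked sites.

Thus each of $z_-zz$, $zzz$ and $zzz_+$ contains a walk from the bottom to the top of its middle factor, from $q$ to $q$, that starts with a read and reads only at marked sites. Each of these three segments has at most $3R$ marked sites. After deleting loops that follow the first move, each walk reads between $1$ and $3sR+1=m$ symbols. Call the three words read $v$, $u$ and $v'$.

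Let $n=N_1+2$. Joining the first walk, $N_1$ translates of the second, and the third gives a walk across $z^n$ in the stack $wz^nw'$. It goes from $q$ to $q$ and reads $vu^{N_1}v'$.

*Completing the computation.* Let $\gamma$ be the original computation from just before the first cell of $w'$ is pushed to just after it is popped. Throughout $\gamma$, the stack starts with $wz$. Replace $z$ by $z^n$, and $\pi_j$ by the walk just constructed. Before and after $\pi_j$, replace each maximal passage through $z$ by a passage of the same type through $z^n$, choosing a silent one whenever the original is silent. By Lemma 9, the result is part of an accepting computation.

The walk $\pi$ starts outside $z$. By (3), its passages through $z$ before time $t_j$ are silent. So the symbols read from the start of $\pi$ to time $t_j$ are unchanged. They form a subword of a word in $F$, and there are at least $N_1$ of them by our choice of the $R$ sites. In the new computation, they are followed immediately by $vu^{N_1}$. This contradicts $(*)$, and completes the proof. □
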